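\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bpf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qpf}[1]{\langle\!\langle #1]\!]}

\begin{document}
\begin{frontmatter}

\title{Total Separable Linkage via Quotients of Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic $p>0$, let $\theta$ be a symbol in $H_p^{n-1}(F)$ and let $\beta,\gamma\in F^\times$. Chapman and Dolphin showed that $\theta\wedge\frac{d\beta}{\beta}\wedge\frac{d\gamma}{\gamma}$ vanishes whenever $\theta\wedge\frac{d\beta}{\beta}$ and $\theta\wedge\frac{d\gamma}{\gamma}$ have the same factors in $H_p^1(F)$. We give a proof of a few lines, based on the observation that, outside trivial cases, $\gamma$ is the quotient of two factors of $\theta\wedge\frac{d\gamma}{\gamma}$. For $p=2$ the same observation shows, without cohomology, that total separable $(n-1)$-linkage of $n$-fold quadratic Pfister forms implies inseparable $(n-1)$-linkage.
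\end{abstract}

\end{frontmatter}

\section{Introduction}

In characteristic $2$, a quadratic Pfister form has both quadratic and bilinear Pfister factors, and so there are two kinds of linkage. Two such forms are separably $m$-linked if they have an $m$-fold quadratic Pfister factor in common, and inseparably $m$-linked if they have an $m$-fold bilinear one in common. The linkage is called total if all factors of the given kind are shared. Separable linkage does not imply inseparable linkage, even for $2$-fold forms (see \cite{Lam}), and neither kind of total $1$-linkage implies the other (see \cite{CDL}).

Chapman and Dolphin proved the following for fields $F$ of characteristic $p>0$ and $n\geq2$:
\begin{itemize}
\item If $\theta$ is a symbol in $H_p^{n-1}(F)$, and $\theta\wedge\frac{d\beta}{\beta}$ and $\theta\wedge\frac{d\gamma}{\gamma}$ have the same factors in $H_p^1(F)$, then $\theta\wedge\frac{d\beta}{\beta}\wedge\frac{d\gamma}{\gamma}=0$ in $H_p^{n+1}(F)$ \cite[Corollary 3.3]{CD}.
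\item For $p=2$, two $n$-fold quadratic Pfister forms that are separably $(n-1)$-linked and totally separably $1$-linked are inseparably $(n-1)$-linked. This applies in particular to totally separably $(n-1)$-linked forms \cite[Corollary 3.5]{CD}.
\end{itemize}
Their proof is the only one we know of; the first statement is quoted and applied in \cite{Ch19}. They construct an Artin-Schreier element in a symbol $p$-algebra, compute its $p$th power using \cite[Lemma 3.1]{Ch15}, transfer the resulting factor to cohomology, and exchange slots using \cite[Lemma 5.1(e)]{CM}. The second statement is then deduced through Kato's isomorphism and the linkage criterion \cite[Theorem 5.3]{CGV}.

In Section \ref{main} we prove both statements without these tools. Every nonzero factor $a$ of a symbol $\pi$ satisfies $\pi\wedge\frac{da}{a}=0$, and the elements $a$ satisfying this equation form a multiplicative group. It is therefore enough to write $\gamma$ as a quotient of two factors. By the chain rule, $\alpha\frac{d\gamma}{\gamma}$ has the factors
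$$\alpha(1+\gamma)\qquad\text{and}\qquad\alpha(1+\gamma^{-1}),$$
and their quotient is $\gamma$. For Pfister forms, the group in question is replaced by the group of represented elements.

The individual ingredients are known. The equation $\pi\wedge\frac{da}{a}=0$ is also used in \cite[proof of Proposition 3.2]{CD}, and the presentations in Lemmas \ref{quotient} and \ref{isometry} are instances of the usual rules for modifying a symbol (see \cite[Lemma 2.2]{Ch17} and \cite[Lemma 5.1]{CM}). Our contribution is the choice of the two factors and the passage to their quotient.

\section{Preliminaries}

Throughout, $F$ is a field of characteristic $p>0$ and $n\geq2$.

\subsection{Quadratic Forms}

Here $p=2$. We write $[a,b]$ for the quadratic form $aX^2+XY+bY^2$, and $\bpf{c_1,\dots,c_m}$ for the bilinear Pfister form $\langle1,c_1\rangle\otimes\dots\otimes\langle1,c_m\rangle$, where $c_i\in F^\times$ and $m\geq 0$. The $n$-fold quadratic Pfister forms are the forms
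$$\qpf{c_1,\dots,c_{n-1},a}=\bpf{c_1,\dots,c_{n-1}}\otimes[1,a],$$
and the $1$-fold ones are the forms $[1,a]$. If $\pi\simeq B\otimes\theta$, with $B$ a bilinear and $\theta$ a quadratic Pfister form, then $B$ and $\theta$ are called factors of $\pi$.

Let $D(\theta)$ be the set of nonzero values of $\theta$. We need two basic properties of a quadratic Pfister form $\theta$ (see \cite[Corollaries 9.9 and 9.10]{EKM}):
\begin{itemize}
\item It is round: $D(\theta)=\{x\in F^\times: x\theta\simeq\theta\}$. In particular, $D(\theta)$ is a group.
\item It is either anisotropic or hyperbolic.
\end{itemize}

\subsection{Kato-Milne Cohomology}

A symbol in $\nu_F(m)$ is a differential form $\tau=\frac{dc_1}{c_1}\wedge\dots\wedge\frac{dc_m}{c_m}$ with $c_i\in F^\times$; for $m=0$ we take $\tau=1$. The group $H_p^{m+1}(F)$ is the quotient of $\Omega_F^m$ by the subgroup generated by the exact forms and the forms $(a^p-a)\tau$, where $a\in F$ and $\tau$ is such a symbol. The classes of the forms $a\tau$ are the symbols in $H_p^{m+1}(F)$. Wedging with $\frac{dc}{c}$ preserves both kinds of relations, so it induces a map $H_p^m(F)\to H_p^{m+1}(F)$.

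An element $a\in F$ is a factor in $H_p^1(F)$ of a symbol $\pi\in H_p^n(F)$ if $\pi=a\tau$ for some symbol $\tau$ in $\nu_F(n-1)$. This depends only on the class of $a$ in $H_p^1(F)$. As $\tau$ is closed, the form $a\tau\wedge\frac{da}{a}=\pm d(a\tau)$ is exact. Thus
\begin{equation}\label{kill}
\pi\wedge\frac{da}{a}=0\quad\text{for every factor $a\neq0$ of $\pi$.}
\end{equation}

\section{Totally Separably Linked Symbols and Pfister Forms}\label{main}

\begin{lem}\label{quotient}
Let $\alpha,\gamma\in F^\times$ with $\gamma\neq-1$. Then $a=\alpha(1+\gamma)$ and $b=\alpha(1+\gamma^{-1})$ are nonzero factors of $\alpha\frac{d\gamma}{\gamma}$, and $a/b=\gamma$.
\end{lem}

\begin{proof}
For $u=\frac{\gamma}{1+\gamma}$ and $v=1+\gamma$ we have $\frac{du}{u}=\frac{d\gamma}{\gamma(1+\gamma)}$ and $\frac{dv}{v}=\frac{d\gamma}{1+\gamma}$. Hence $\alpha\frac{d\gamma}{\gamma}=a\frac{du}{u}=b\frac{dv}{v}$, already in $\Omega_F^1$.
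\end{proof}

\begin{thm}\label{symbols}
Let $\theta$ be a symbol in $H_p^{n-1}(F)$ and let $\beta,\gamma\in F^\times$. If every factor in $H_p^1(F)$ of $\omega=\theta\wedge\frac{d\gamma}{\gamma}$ is a factor of $\pi=\theta\wedge\frac{d\beta}{\beta}$, then
$$\theta\wedge\frac{d\beta}{\beta}\wedge\frac{d\gamma}{\gamma}=0\quad\text{in }H_p^{n+1}(F).$$
\end{thm}

\begin{proof}
Write $\theta=\alpha\eta$, with $\eta$ a symbol in $\nu_F(n-2)$. The claim is obvious if $\alpha=0$ or $\gamma=-1$. Otherwise, the elements $a,b$ of Lemma \ref{quotient} are factors of $\omega=\eta\wedge\alpha\frac{d\gamma}{\gamma}$, and hence of $\pi$. By \eqref{kill},
\[
\pi\wedge\frac{d\gamma}{\gamma}=\pi\wedge\frac{da}{a}-\pi\wedge\frac{db}{b}=0.\qedhere
\]
\end{proof}

This proves the first statement in the introduction. For the second, we express the equality $\alpha\frac{d\gamma}{\gamma}=b\frac{dv}{v}$ as an isometry.

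\begin{lem}\label{isometry}
Let $p=2$, $\alpha\in F$ and $c\in F\setminus\{0,1\}$. Then $\qpf{c,\alpha}\simeq\qpf{1+c,\ \alpha(1+c^{-1})}$.
\end{lem}

\begin{proof}
Since $r[1,s]\simeq[r,s/r]$ for $r\in F^\times$, the two sides are
$$[c,\alpha/c]\perp[1,\alpha]\qquad\text{and}\qquad[1+c,\alpha/c]\perp[1,\alpha+\alpha/c].$$
The substitution $(X,Y,Z,W)\mapsto(X,Y+W,Z+X,W)$ turns the first form into the second.
\end{proof}

\begin{thm}\label{forms}
Let $p=2$, and let $\pi$ and $\omega$ be separably $(n-1)$-linked $n$-fold quadratic Pfister forms. If every $1$-fold quadratic Pfister factor of $\omega$ is a factor of $\pi$, then $\pi$ and $\omega$ are inseparably $(n-1)$-linked.
\end{thm}

\begin{proof}
Write $\pi=\theta\perp\beta\theta$ and $\omega=\theta\perp\gamma\theta$, where $\theta=B\otimes[1,\alpha]$ and $B$ is an $(n-2)$-fold bilinear Pfister form. If $\omega$ is hyperbolic, then it is isometric to $B'\otimes[1,0]$ for every $(n-1)$-fold bilinear Pfister form $B'$, and we are done. So let $\omega$ be anisotropic. Then $\alpha\neq0$ and $\gamma\notin D(\theta)$; in particular $\gamma\neq1$.

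Let $a,b$ be as in Lemma \ref{quotient}. Since $\bpf{\gamma}\simeq\bpf{\gamma^{-1}}$, Lemma \ref{isometry} with $c=\gamma^{-1}$ and $c=\gamma$ shows that $[1,a]$ and $[1,b]$ are factors of $\omega$, and hence of $\pi$. Therefore $\gamma=a/b\in D(\pi)$, that is,
$$\gamma=x+\beta y\quad\text{with } x,y\in D(\theta)\cup\{0\}.$$
Here $y\neq0$, because $\gamma\notin D(\theta)$. If $x=0$, then $\gamma\theta\simeq\beta\theta$ and so $\omega\simeq\pi$. Otherwise put $c=\beta y/x\neq0$, so that $1+c=\gamma/x\neq0$. Roundness gives $\beta\theta\simeq c\theta$ and $\gamma\theta\simeq(1+c)\theta$. Using Lemma \ref{isometry} once more, we get
$$\omega\simeq B\otimes\qpf{1+c,\alpha},\qquad \pi\simeq B\otimes\qpf{c,\alpha}\simeq B\otimes\qpf{1+c,\ \alpha(1+c^{-1})}.$$
Thus $B\otimes\bpf{1+c}$ is a common factor.
\end{proof}

\begin{cor}
For $p=2$, total separable $(n-1)$-linkage of two $n$-fold quadratic Pfister forms implies their inseparable $(n-1)$-linkage.
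\end{cor}

\begin{proof}
Call the forms $\pi$ and $\omega$. They are separably $(n-1)$-linked. Any $1$-fold quadratic Pfister factor of $\omega$ is a factor of an $(n-1)$-fold quadratic Pfister factor of $\omega$, and hence of $\pi$. So Theorem \ref{forms} applies.
\end{proof}

\begin{rem}
The last paragraph of the proof of Theorem \ref{forms} shows explicitly that $\gamma\in D(\pi)$ implies inseparable linkage. That implication is known from \cite[Theorem 5.3]{CGV}; see also \cite[Section 4]{CL}. For quaternion algebras, rescaling by a value of $\theta$ appears in \cite[Section 2]{Ch19}.
\end{rem}

The two remaining remarks are not used above. They concern testing a single factor, in the notation of Theorem \ref{symbols} and its proof.

\begin{rem}
For $\alpha\neq0$ and $\gamma\neq-1$, the factor $b^p\gamma$, which does not depend on $\beta$, is enough. Indeed, $b^p(1+\gamma)\frac{dv}{v}=d(b^p\gamma)$ is exact, so in $H_p^2(F)$ we have
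$$\alpha\frac{d\gamma}{\gamma}=b\frac{dv}{v}=b^p\frac{dv}{v}=b^p\gamma\,\frac{d(v^{-1})}{v^{-1}}.$$
Thus $b^p\gamma$ is a factor of $\omega$. Its logarithmic differential is $\frac{d\gamma}{\gamma}$, so if it is also a factor of $\pi$, then \eqref{kill} reads $\pi\wedge\frac{d\gamma}{\gamma}=0$.
\end{rem}

\begin{rem}
The factor tested in \cite[Proposition 3.2]{CD} is $s=t^p\gamma+\beta$, where $t=\alpha+(\alpha-\beta)/\gamma$. Replacing $\beta$ by $0$ in these formulas gives $b^p\gamma$. That proposition can also be proved without $p$-algebras. Put $N=t^p-t+\alpha$, so that $s=\alpha+N\gamma$. If $N=0$ then $\theta=0$, and if $s=0$ then $d\beta\wedge d\gamma=0$. Otherwise $\alpha\frac{dN}{N}=dN=0$ in $H_p^2(F)$, whence
$$\alpha\frac{d\gamma}{\gamma}=\alpha\frac{d(N\gamma)}{N\gamma}=s\frac{d(N\gamma)}{N\gamma},$$
and $s$ is a factor of $\omega$. One now finishes as in \cite{CD}. From $ds=t^pd\gamma+d\beta$ we get $\frac{d\beta}{\beta}\wedge\frac{d\gamma}{\gamma}=\bigl(\frac{d\beta}{\beta}-\frac{d\gamma}{\gamma}\bigr)\wedge\frac{ds}{s}$. So if $s$ is a factor of $\pi$, then $\pi\wedge\frac{d\gamma}{\gamma}=(\pi-\omega)\wedge\frac{ds}{s}=0$ by \eqref{kill}.
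\end{rem}

\end{document}
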